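\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm,letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Convex Soap Bubbles in Noncompact Symmetric Spaces of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a symmetric space of noncompact type, of any rank, contains a strictly convex hypersphere of constant mean curvature $h$ if and only if $h$ exceeds its volume entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^{n+1}$ be a simply connected symmetric space of nonpositive sectional curvature. A \emph{soap bubble} in $M$ is a smooth closed connected embedded hypersurface $\Sigma$ such that
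\[
H=h\qquad\text{on }\Sigma
\]
for a constant $h$, where $H$ is the sum of the principal curvatures with respect to the outward normal. The basic existence problem asks which values of $h$ occur, and whether they are realized by spheres.

In Euclidean and real hyperbolic space the soap bubbles are the geodesic spheres, by Alexandrov's theorem~\cite{Ale}. In a nonflat space of higher rank, geodesic spheres do not have constant mean curvature. W.-T.~Hsiang and W.-Y.~Hsiang~\cite{HH} began the study of soap bubbles in this setting with products of Euclidean and hyperbolic spaces. W.-Y.~Hsiang~\cite{Hs} continued with general noncompact symmetric spaces, and found a lower bound for $h$ in terms of the root system. These papers construct bubbles that are invariant under an isotropy group from an ordinary differential equation, which requires the rank to be at most two. For homogeneous three-manifolds, the mean curvatures of spheres were determined by Meeks, Mira, P\'erez, and Ros~\cite{MMPR}, after work of Daniel and Mira~\cite{DM}; their methods are specific to surfaces. In arbitrary rank, small geodesic spheres can be perturbed to bubbles with very large $h$; see~\cite{PX}. Isoperimetric regions give further examples, but general theory controls neither their topology nor the values of $h$ that they attain, and from dimension eight on it allows singularities.

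In this note, we solve the existence problem in every rank. If $M$ is flat or has rank one, geodesic spheres already do so. We therefore assume throughout that $M$ is not flat and has rank at least two. A Euclidean factor is allowed. Fix $o\in M$, and let $K$ be any closed subgroup of the full isotropy group at $o$ that contains its identity component and the geodesic symmetry. Put
\[
h_0=\Bigl|\sum_{\alpha}m_\alpha\alpha\Bigr|,
\]
where $\alpha$ runs over the positive restricted roots and $m_\alpha$ is the multiplicity. This number is the volume entropy of $M$.

\begin{theorem}\label{thm:main}
For every $h>h_0$ there is a $K$-invariant soap bubble of mean curvature $h$ which is diffeomorphic to $S^n$ and whose principal curvatures are all at least
\[
\frac{(h-h_0)^2}{nh}.
\]
No soap bubble in $M$ has mean curvature $h\le h_0$.
\end{theorem}

The last assertion is the lower bound mentioned above. As far as we know, existence in the whole range $h>h_0$ is new for all spaces of rank at least three, apart from those products in which a Euclidean factor reduces the problem to an ordinary differential equation. The same method solves the isoperimetric problem in the class of invariant convex sets.

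\begin{theorem}\label{thm:volume}
For every $V>0$, the least boundary area among compact convex $K$-invariant subsets of $M$ of volume $V$ is attained by a set bounded by a strictly convex soap bubble. If $M$ is a product of real hyperbolic spaces and a Euclidean space, and $K$ is the product of the corresponding orthogonal groups, then this bubble is stable under all volume-preserving variations.
\end{theorem}

Large bubbles are far from round. For $y\in T_oM$, write $R_y=R(\cdot,y)y$ and $\sigma(y)=\tr\sqrt{-R_y}$. The sublevel sets of $\sigma$ meet each maximal flat subspace in a polyhedron.

\begin{theorem}\label{thm:shape}
Let $M$ be irreducible. As $h\downarrow h_0$, the regions enclosed by the bubbles constructed in Theorem~\ref{thm:main}, pulled back to $T_oM$ and rescaled to circumradius one, converge in the Hausdorff distance to a dilate of $\{\sigma\le1\}$.
\end{theorem}

We do not prove that these bubbles are unique, or that they minimize area among all sets of the same volume.

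The proof is arranged as follows. In Section~\ref{sec:deformation} we pull invariant hypersurfaces back to $T_oM$ and deform the equation to the Euclidean one by scaling. A degree argument shows that convex solutions persist unless a \emph{null contact} occurs. This means that, for a small $\kappa>0$ of our choice, the Euclidean shape operator $A$ of a solution satisfies $A-\kappa I\ge0$ with a nontrivial kernel at some point. Deformation arguments of this kind go back to Singer, Wong, Yau, and Yau~\cite{SWYY} and to Caffarelli and Friedman~\cite{CF}; see also~\cite{GM,KNTW}.

In Section~\ref{sec:contact} we rule out the null contact. The usual maximum principle leaves a term of the wrong sign. We remove it with the idea that Hsu~\cite{Hsu} used for Dirichlet eigenfunctions on invariant domains in $\mathbb{CP}^n$: reflections locate the null direction, the group action then forces this direction to rotate, and the rotation contributes a good term that can be computed exactly. In~\cite{Hsu} the null direction is tangent to a torus orbit. Here it is tangent to a maximal flat, and the rotation term absorbs the bad term root by root. The use of a rotating null vector in tensor maximum principles also appears in Andrews~\cite{And}. The resulting inequality applies equally to the volume-preserving mean curvature flow, which was studied for convex hypersurfaces of Euclidean space by Huisken~\cite{Hu} and for horoconvex hypersurfaces of hyperbolic space in~\cite{CM}. This gives Theorem~\ref{thm:volume}.

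\section*{AI Disclosure}
This note, including its proofs, was written by Claude, an AI model developed by Anthropic.

\section{Restricted Roots and the Deformation Argument}\label{sec:deformation}

We first express the curvature of an invariant hypersurface in terms of restricted roots and derive bounds on its size. We then set up the deformation and reduce existence to a statement about null contacts.

Let $\fp=T_oM$, and let $\fa\subset\fp$ be the tangent space of a maximal flat. We identify roots with vectors in $\fa$, and sums over $\alpha$ always run over the positive roots. We use the following standard facts~\cite{Hel,Eb}. There is an orthogonal decomposition
\[
\fp=\fa\oplus\bigoplus_\alpha\fp_\alpha,\qquad\dim\fp_\alpha=m_\alpha.
\]
For each $E\in\fp_\alpha$ there is an element $Z$ of the Lie algebra of $K$ such that
\begin{equation}\label{eq:roots}
R_yE=-\alpha(y)^2E,\qquad Zy=\alpha(y)E\qquad\text{for all }y\in\fa.
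\end{equation}
Every $K$-orbit in $\fp$ meets the closed positive chamber of $\fa$. The reflection $s_\alpha$ of $\fa$ across $\ker\alpha$ is induced by an element of $K$. The vector $\varrho=\sum m_\alpha\alpha$ lies in the open positive chamber. A point of $\fa$ is called \emph{regular} if no root vanishes there.

The function $\sigma$ is continuous and $K$-invariant. On $\fa$ it equals $\sum m_\alpha|\alpha|$, and on the closed positive chamber it equals $\langle\varrho,\cdot\rangle$. Hence, for unit vectors $p\in\fp$,
\begin{equation}\label{eq:sigma}
\sigma(p)\le h_0,\qquad\text{with equality exactly when }p\in K\varrho/h_0.
\end{equation}

For completeness we include the proof of the known lower bound.

\begin{lemma}[Lower bound for the mean curvature]\label{lem:lower}
Every soap bubble in $M$ has $h>h_0$.
\end{lemma}

\begin{proof}
Let $b$ be the Busemann function of the ray with initial vector $p=\varrho/h_0$. Its level sets are smooth, connected, and noncompact. Their nonzero principal curvatures with respect to $\nabla b$ are the numbers $\alpha(p)$, with multiplicities $m_\alpha$, so their mean curvature is $h_0$. At a maximum of $b$ on the region enclosed by $\Sigma$, the bubble touches a level set from the inside. Thus $h\ge h_0$. If $h=h_0$, the strong maximum principle forces the compact hypersurface $\Sigma$ to contain this level set, which is impossible.
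\end{proof}

By~\eqref{eq:roots}, at a point $y\in\fa$ the metric $\exp_o^*g$ keeps the decomposition of $\fp$ orthogonal. It agrees with the Euclidean metric on $\fa$ and multiplies lengths in $\fp_\alpha$ by $\sinh\alpha(y)/\alpha(y)$. Write its volume form as $e^{\Phi}dy$. Then $\Phi\ge0$ is a smooth $K$-invariant function on $\fp$.

If $f$ is a smooth $K$-invariant function, then $df_y(Zy)=0$. By~\eqref{eq:roots}, its Euclidean gradient at $y\in\fa$ lies in $\fa$, first for regular $y$ and then for all $y$ by continuity. Consequently, the gradients of $f$ in the two metrics coincide and have the same length. In particular,
\begin{equation}\label{eq:Phi}
\nabla\Phi(y)=\sum_\alpha m_\alpha\,\ell(\alpha(y))\,\alpha\quad(y\in\fa),
\qquad
\ell(a):=\coth a-\frac1a.
\end{equation}
The function $\ell$ is smooth and odd, with $|\ell|<1$ and $\ell'(0)=1/3$. By~\eqref{eq:sigma}, $|\nabla\Phi|\le h_0$ on $\fp$.

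We call $B\subset\fp$ \emph{admissible} if it is a $K$-invariant convex body with smooth boundary whose Euclidean shape operator $A=d\nu$ is positive definite. Here $\nu$ is the outward unit normal. Since $-I\in K$, such a body is symmetric about the origin. Let $\kappa(B)>0$ be the least eigenvalue of $A$ over $\partial B$. We regard the mean curvature $H$ of $\Sigma=\exp_o(\partial B)$ as a function on $\partial B$, and call $B$ an \emph{admissible bubble} if $H$ is constant.

We will use Blaschke's rolling theorem~\cite[Section~3.2]{Sch}. It states that if the principal curvatures of a smooth Euclidean convex body lie in $[a,b]$, with $a>0$, then at every boundary point the internally tangent ball of radius $1/b$ lies in the body, and the one of radius $1/a$ contains it.

\begin{lemma}[Curvature of an invariant hypersurface]\label{lem:curv}
Let $B$ be admissible, let $C=B\cap\fa$, and let $x\in\partial C$.
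\begin{enumerate}
\item[(i)] We have $\nu(x)\in\fa$. If $\alpha(x)=0$, then $\alpha(\nu)=0$. If $\alpha(x)\ne0$, then $A$ acts on $\fp_\alpha$ as multiplication by $k_\alpha:=\alpha(\nu)/\alpha(x)>0$.
\item[(ii)] The unit normal of $\Sigma$ is $d\exp_o(\nu)$, and its area element is $e^\Phi$ times that of $\partial B$. Moreover,
\begin{equation}\label{eq:H}
H=\tr A+d\Phi(\nu)
=\tr(A|_{T_0})+\sum_{\alpha(x)\ne0}m_\alpha|\alpha(\nu)|\coth|\alpha(x)|,
\end{equation}
where $T_0$ is the orthogonal complement of $\bigoplus_{\alpha(x)\neq0}\fp_\alpha$ in $T_x\partial B$. The first equality holds on all of $\partial B$, and
\begin{equation}\label{eq:Hbounds}
\tr A\le H\le\tr A+\sigma(\nu).
\end{equation}
\item[(iii)] All principal curvatures of $\Sigma$ are at least $\kappa(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the normalized gradient of the gauge function of $B$. This function is $K$-invariant, so $N$ is the same vector field in both metrics and is tangent to $\fa$ along $\fa\setminus\{0\}$. Differentiating $\nu(kx)=k\nu(x)$ and using~\eqref{eq:roots}, we get
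\[
\alpha(x)AE=\alpha(\nu)E\qquad(E\in\fp_\alpha).
\]
This proves (i).

The area element of $\Sigma$ is the contraction of $e^\Phi dy$ with $N$, and $H=e^{-\Phi}\operatorname{div}(e^\Phi N)$. Together with~\eqref{eq:Phi} and (i), this gives~\eqref{eq:H}. Since $\alpha(\nu)$ and $\alpha(x)$ have the same sign, $0\le\alpha(\nu)\ell(\alpha(x))\le|\alpha(\nu)|$. This gives~\eqref{eq:Hbounds}.

It suffices to prove (iii) at regular points of $\partial C$, since their orbits are dense in $\partial B$. The flat $\exp_o\fa$ is totally geodesic and is tangent to the normal. Hence the principal curvatures of $\partial C$ are principal curvatures of $\Sigma$. Along the normal geodesic $\exp_o(x+s\nu)$, the Killing field generated by $Z$ in~\eqref{eq:roots} is $\sinh\alpha(x+s\nu)$ times a parallel field. Since it commutes with $N$, it is a principal direction with curvature $\alpha(\nu)\coth\alpha(x)\ge k_\alpha$. These account for all principal curvatures.
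\end{proof}

\begin{lemma}[Size of an admissible body]\label{lem:size}
Let $B$ be admissible, with inradius $\tau$ and circumradius $R$. Let $V$ and $P$ be the volume and boundary area of $\exp_oB$, and put $c=\max_\alpha|\alpha|$. Then
\[
\tau\ge\frac{V}{P+h_0V},\qquad
R\le C_n\frac{V}{\tau^n},\qquad
\int_{\partial B}\tr A\le C_nR^{n-1},\qquad
\max_{\partial B}H\ge h_0\coth(cR),
\]
where $C_n$ depends only on $n$ and the integral is taken with respect to Euclidean area.
\end{lemma}

\begin{proof}
By central symmetry, $B$ contains the ball of radius $\tau$ about the origin and lies in a slab $|\langle y,e\rangle|\le\tau$, with $|e|=1$. The divergence theorem for the field $e^\Phi\langle y,e\rangle e$ gives $(1-\tau h_0)V\le\tau P$. Next, $B$ contains a cone of height $R$ over an $n$-ball of radius $\tau$, and $\Phi\ge0$. This gives the second bound. The third follows because total mean curvature is monotone under inclusion of convex bodies. For the last, evaluate~\eqref{eq:H} at the point of $\partial C$ where $\nu=\varrho/h_0$.
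\end{proof}

We now describe the deformation. For a function $v$ on the unit sphere $S^n\subset\fp$, the radial graph $\{e^{v(\theta)}\theta\}$ has
\begin{equation}\label{eq:graph}
\nu=\frac{\theta-\nabla v}{w},\qquad
A^i_j=\frac{e^{-v}}{w}\bigl(\delta^i_j-a^{ik}v_{kj}\bigr),\qquad
w=\sqrt{1+|\nabla v|^2},\qquad
a^{ij}=\delta^{ij}-\frac{v_iv_j}{w^2}.
\end{equation}
If the graph is convex and lies between two fixed spheres about the origin, then $\|v\|_{C^1}$ is bounded, because the support function $e^v/w$ is at least the inner radius.

Let $t>0$. By~\eqref{eq:H}, the dilate by $t$ of an admissible body with this boundary is a bubble of mean curvature $n/t$ exactly when
\begin{equation}\label{eq:family}
-a^{ij}v_{ij}=f_t[v]:=e^vw\bigl(n-t\,d\Phi_{te^v\theta}(\nu)\bigr)-n.
\end{equation}
At $t=0$ this is the Euclidean equation $\tr A=n$.

\begin{proposition}[Reduction to a null contact]\label{prop:reduction}
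Let $h_1>0$ and $0<\delta<1$. If there is no admissible bubble of mean curvature $h_1$, then there is an admissible bubble $B$ of mean curvature $h\ge h_1$ such that
\[
\kappa(B)=\frac{\delta h}{n}.
\]
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1)$, and let $\mathcal X$ be the Banach space of $K$-invariant functions in $C^{2,\gamma}(S^n)$. For $0\le t\le n/h_1$ and $v\in\mathcal X$, let $T_tv$ be the unique solution $u$ of
\[
-a^{ij}(\nabla v)u_{ij}+u=f_t[v]+v.
\]
By uniqueness, $u$ is invariant. By the Schauder estimates, $(t,v)\mapsto T_tv$ is continuous into $\mathcal X$ and takes bounded sets to bounded subsets of $C^{3,\gamma}$. It is therefore compact. Its fixed points are the invariant solutions of~\eqref{eq:family}, and they are smooth.

Let $\hat\kappa(v)$ be the least principal curvature of the radial graph of $v$. Suppose that $v$ is a fixed point with $\hat\kappa(v)\ge\delta$. Its graph bounds an admissible body, and $\tr A\le n$ by~\eqref{eq:Hbounds} and scaling. Thus $\delta\le A\le n$. By the rolling theorem and central symmetry, the graph lies between the spheres of radii $1/n$ and $1/\delta$ about the origin. This bounds $v$ in $C^1$, and then in $C^2$ by~\eqref{eq:graph}. The Schauder estimates give $\|v\|_{C^{2,\gamma}}<\Lambda$, with $\Lambda$ independent of $t$ and $v$. Set
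\[
\mathcal O=\{v\in\mathcal X:\ \hat\kappa(v)>\delta,\ \|v\|_{C^{2,\gamma}}<\Lambda\}.
\]

By Alexandrov's theorem and central symmetry, the only fixed point of $T_0$ in $\overline{\mathcal O}$ is $v=0$, and it lies in $\mathcal O$. At this point
\[
I-DT_0=(1-\Delta_{S^n})^{-1}(-\Delta_{S^n}-n).
\]
The kernel of this operator consists of linear functions, whereas all elements of $\mathcal X$ are even. Hence the Leray--Schauder degree of $I-T_0$ on $\mathcal O$ is $\pm1$.

By assumption, $T_{n/h_1}$ has no fixed point in $\overline{\mathcal O}$. Homotopy invariance of the degree therefore yields a fixed point $v\in\partial\mathcal O$ of $T_t$ for some $t\in(0,n/h_1]$. Since $\|v\|_{C^{2,\gamma}}<\Lambda$, we must have $\hat\kappa(v)=\delta$. Dilating by $t$ gives the required bubble, with $h=n/t$.
\end{proof}

\section{Ruling out null contacts}\label{sec:contact}

Let $B$ be any admissible body, not necessarily a bubble, and put
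\[
\kappa=\kappa(B),\qquad S=A-\kappa I\ge0.
\]
We regard $A$ and $S$ also as symmetric bilinear forms. The operators $\nabla$, $\Hess$, and $\Delta$ refer to the metric induced on $\partial B$ by the Euclidean metric of $\fp$. In Section~\ref{sec:direction} we find a null vector of $S$ in $\fa$. In Section~\ref{sec:rotation} we compute its rotation term and deduce an inequality for $\Hess H$ at the contact point. In Section~\ref{sec:flow} we apply this inequality along the volume-preserving mean curvature flow.

\subsection{The Null Direction}\label{sec:direction}

The reflections $s_\alpha$ compare the curvature in the directions $\fp_\alpha$ with the curvature inside the flat.

\begin{lemma}[A null direction is tangent to the flat]\label{lem:direction}
There are a point $x\in\partial C$, where $C=B\cap\fa$, and a unit vector $X\in T_x\partial C\subset\fa$ such that $SX=0$.
\end{lemma}

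\begin{proof}
By Lemma~\ref{lem:curv}(i), the shape operator of $\partial C\subset\fa$ is the restriction of $A$. Let $\kappa_C\ge\kappa$ be its least eigenvalue over $\partial C$. For $y\in\partial C$, the point
\[
s_\alpha y=y-\frac{2\alpha(y)}{|\alpha|^2}\,\alpha
\]
belongs to $C$. The rolling theorem for $C$ gives
\[
\langle y-s_\alpha y,\nu(y)\rangle\ge\frac{\kappa_C}{2}\,|y-s_\alpha y|^2,
\]
that is, $\alpha(y)\alpha(\nu)\ge\kappa_C\,\alpha(y)^2$. At a regular point we thus have $k_\alpha\ge\kappa_C$ for every $\alpha$, and so $A\ge\kappa_C$. By invariance and density, $A\ge\kappa_C$ on all of $\partial B$. Hence $\kappa=\kappa_C$, and we take $(x,X)$ realizing $\kappa_C$.
\end{proof}

We fix this pair $(x,X)$ for the next subsection. The point $x$ need not be regular, and the kernel of $S$ need not be one-dimensional.

\subsection{The Rotation Term}\label{sec:rotation}

As $x$ moves along its orbit, the null vector is carried along by the group. By~\eqref{eq:roots}, when $x$ has velocity $E\in\fp_\alpha$, the vector $X$ has velocity $\alpha(X)E/\alpha(x)$. This improves the inequality $(\Delta A)(X,X)\ge0$ that one obtains from a parallel extension of $X$.

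\begin{lemma}[Rotation along the orbit]\label{lem:rotation}
At the point $x$,
\[
(\Delta A)(X,X)\ge2\sum_{\alpha(x)\ne0}m_\alpha\frac{\alpha(X)^2}{\alpha(x)^2}\,(k_\alpha-\kappa).
\]
\end{lemma}

\begin{proof}
Suppose that $\alpha(x)\ne0$. Let $E\in\fp_\alpha$ be a unit vector, and let $Z$ be as in~\eqref{eq:roots}. The vector field $\xi(y)=Zy$ is tangent to $\partial B$ and preserves $S$. Since $x$ and $X$ both lie in $\fa$, we have $\xi(x)=\alpha(x)E$ and $\nabla_X\xi=\alpha(X)E$. Using $SX=0$, we obtain
\[
0=(\mathcal L_\xi S)(X,E)=\alpha(x)(\nabla_ES)(X,E)+\alpha(X)S(E,E).
\]
Therefore
\begin{equation}\label{eq:third}
(\nabla_ES)(X,E)=-\frac{\alpha(X)}{\alpha(x)}\,(k_\alpha-\kappa).
\end{equation}

Extend $X$ to a local tangent vector field $\widetilde X$ whose derivative at $x$ is
\[
\nabla_E\widetilde X=\frac{\alpha(X)}{\alpha(x)}\,E\quad(E\in\fp_\alpha,\ \alpha(x)\ne0),
\qquad
\nabla_E\widetilde X=0\quad(E\in T_0).
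\]
The function $S(\widetilde X,\widetilde X)$ is nonnegative and vanishes at $x$, so its Laplacian is nonnegative there. Since $SX=0$, second derivatives of $\widetilde X$ do not contribute. In an orthonormal basis $\{e_i\}$ adapted to the splitting,
\[
0\le(\Delta A)(X,X)+4\sum_i(\nabla_{e_i}S)(X,\nabla_{e_i}\widetilde X)
+2\sum_iS(\nabla_{e_i}\widetilde X,\nabla_{e_i}\widetilde X).
\]
By~\eqref{eq:third}, each basis vector in $\fp_\alpha$ with $\alpha(x)\neq0$ contributes $(-4+2)(k_\alpha-\kappa)\alpha(X)^2/\alpha(x)^2$. The vectors in $T_0$ contribute nothing.
\end{proof}

Together with Simons' identity, this gives the main estimate.

\begin{proposition}[Contact inequality]\label{prop:contact}
At the point $x$,
\begin{equation}\label{eq:contact}
\Hess H(X,X)+\kappa^2H\ge\frac{\kappa}{n}\,(H-h_0)_+^2.
\end{equation}
In particular, every admissible bubble of mean curvature $h$ satisfies
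\begin{equation}\label{eq:gap}
\kappa(B)\ge\frac{(h-h_0)^2}{nh}.
\end{equation}
\end{proposition}

\begin{proof}
Write $H=\tr A+F$, where $F=d\Phi(\nu)$. Simons' identity $\Delta A=\Hess(\tr A)+(\tr A)A^2-|A|^2A$ gives
\begin{equation}\label{eq:simons}
\Hess(\tr A)(X,X)+\kappa^2\tr A=(\Delta A)(X,X)+\kappa|A|^2.
\end{equation}

We next differentiate $F$. Let $x(s)$ be the geodesic of $\partial C$ with $x(0)=x$ and $x'(0)=X$. Its acceleration is parallel to $\nu$, so it is also a geodesic of $\partial B$. Since $S\ge0$ and $SX=0$, we have $(\nabla_YA)(X,X)=0$ for every $Y\in T_x\partial B$. The Codazzi equation then gives $(\nabla_XA)X=0$. Thus, at $s=0$,
\[
x'=X,\qquad x''=-\kappa\nu,\qquad\nu'=\kappa X,\qquad\nu''=-\kappa^2\nu.
\]
The curve stays in $\fa$, where $F=\sum m_\alpha\alpha(\nu)\ell(\alpha(x))$. Differentiating twice, we find
\begin{equation}\label{eq:F}
\Hess F(X,X)+\kappa^2F
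=-\kappa\sum_\alpha m_\alpha\ell'\,\alpha(\nu)^2
+\sum_\alpha m_\alpha\alpha(X)^2\bigl(2\kappa\ell'+\alpha(\nu)\ell''\bigr),
\end{equation}
where $\ell'$ and $\ell''$ are evaluated at $a=\alpha(x)$. For $a\ne0$,
\[
\ell'(a)=\frac1{a^2}-\frac1{\sinh^2a},\qquad
a\,\ell''(a)=\frac{2a\coth a}{\sinh^2a}-\frac2{a^2}.
\]

The term $\alpha(\nu)\ell''=k_\alpha a\ell''(a)$ is negative and carries no factor of $\kappa$. This is the term that the rotation must absorb. Add~\eqref{eq:simons} and~\eqref{eq:F}, and apply Lemma~\ref{lem:rotation}. For a root with $a\ne0$, the total coefficient of $m_\alpha\alpha(X)^2$ is
\[
2\kappa\ell'(a)+k_\alpha a\ell''(a)+\frac{2(k_\alpha-\kappa)}{a^2}
=\frac{2(k_\alpha\,a\coth a-\kappa)}{\sinh^2a}.
\]
This is nonnegative, because $k_\alpha\ge\kappa$ and $a\coth a\ge1$. For a root with $a=0$ we have $\alpha(\nu)=0$, so the coefficient is $2\kappa/3>0$. Discarding all these terms, we obtain
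\[
\Hess H(X,X)+\kappa^2H\ge\kappa q,
\]
where, by Lemma~\ref{lem:curv}(i),
\[
q:=|A|^2-\sum_\alpha m_\alpha\ell'\,\alpha(\nu)^2
=\bigl|A|_{T_0}\bigr|^2+\sum_{\alpha(x)\ne0}m_\alpha\frac{\alpha(\nu)^2}{\sinh^2\alpha(x)}.
\]

It remains to bound $q$ from below. Since $\coth a\le1+1/\sinh a$ for $a>0$, formulas~\eqref{eq:H} and~\eqref{eq:sigma} give
\[
H-h_0\le\tr(A|_{T_0})+\sum_{\alpha(x)\ne0}m_\alpha\frac{|\alpha(\nu)|}{\sinh|\alpha(x)|}.
\]
Counted with multiplicity, the right-hand side is a sum of $n$ numbers whose squares add up to $q$. It is therefore at most $\sqrt{nq}$, which proves~\eqref{eq:contact}. If $H\equiv h$, then $h>h_0$ by Lemma~\ref{lem:lower}, and dividing by $\kappa h$ gives~\eqref{eq:gap}.
\end{proof}

\subsection{Null Contacts along the Flow}\label{sec:flow}

The volume-preserving mean curvature flow moves a closed hypersurface of $M$ with outward normal speed $\overline H-H$, where $\overline H(t)$ is the average of $H$. It keeps the enclosed volume fixed, and the area $P(t)$ satisfies
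\begin{equation}\label{eq:area}
P'(t)=-\int_{\Sigma_t}(H-\overline H)^2.
\end{equation}

\begin{proposition}[Convexity persists]\label{prop:flow}
Let $B_0$ be admissible. The flow starting from $\exp_o(\partial B_0)$ exists for all $t\ge0$ and has the form $\exp_o(\partial B_t)$ with $B_t$ admissible. Along a sequence of times tending to infinity, $B_t$ converges smoothly to an admissible bubble. In $M$, this bubble has the same enclosed volume as the initial hypersurface and no greater area.
\end{proposition}

\begin{proof}
The flow exists for a short time, and it is $K$-invariant by uniqueness. Let $[0,T)$ be the maximal interval on which it is smooth and $B_t$ is admissible. By Lemma~\ref{lem:curv}(ii), $\partial B_t$ moves in $\fp$ with the same normal speed $\overline H-H$.

By~\eqref{eq:area} and Lemma~\ref{lem:size}, $\partial B_t$ lies between two fixed spheres about the origin. Let $R_*$ be the outer radius. The bound on $\int\tr A$ and~\eqref{eq:Hbounds} then give $0<\overline H\le\Lambda$ for a constant $\Lambda$. In the notation of~\eqref{eq:graph}, the function $v$ is uniformly bounded in $C^1$ and solves
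\[
\partial_tv=e^{-2v}\bigl(a^{ij}v_{ij}-n\bigr)+e^{-v}w\bigl(\overline H-d\Phi(\nu)\bigr).
\]
This equation is uniformly parabolic, and its lower-order term is bounded. The H\"older gradient estimate for quasilinear equations~\cite[Chapter~XII]{Lie} makes its leading coefficients uniformly continuous. Since $\overline H$ depends only on time, we may apply the parabolic $L^p$ estimates~\cite[Chapter~VII]{Lie} to $v$ and then successively to its spatial derivatives. This bounds all spatial derivatives of $v$, uniformly on $[0,T)$.

Along normal trajectories, the Euclidean shape operator evolves by
\[
\partial_tA=\Hess H+(H-\overline H)A^2.
\]
The function $\kappa(t)=\kappa(B_t)$ is locally Lipschitz. At a time when it is differentiable, choose $(x,X)$ as in Lemma~\ref{lem:direction}, and transport $X$ by the flow. The quotient $A(X,X)/|X|^2$ touches $\kappa(t)$ from above, so their time derivatives agree. By Proposition~\ref{prop:contact},
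\begin{equation}\label{eq:ode}
\kappa'\ge\kappa\Bigl(\frac1n\bigl(\min H-h_0\bigr)_+^2-\Lambda\kappa\Bigr)
\qquad\text{for almost every }t.
\end{equation}
In particular, $1/\kappa(t)\le1/\kappa(0)+\Lambda t$. Neither smoothness nor admissibility can be lost in finite time, so $T=\infty$.

The integral in~\eqref{eq:area} is integrable in time and has bounded time derivative. It therefore tends to zero, and the derivative bounds give $\sup|H-\overline H|\to0$. On the other hand, $\max H\ge h_0\coth(cR_*)>h_0$ by Lemma~\ref{lem:size}. Hence there is $\varepsilon>0$ such that $\min H\ge h_0+\varepsilon$ for all large $t$. By~\eqref{eq:ode}, $\kappa(t)$ stays bounded away from zero. Any smooth subsequential limit of $B_t$ is thus admissible and has constant $H$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is Lemma~\ref{lem:lower}. Let $h_1>h_0$, and choose $0<\delta<(1-h_0/h_1)^2$. Suppose that there is no admissible bubble of mean curvature $h_1$. Proposition~\ref{prop:reduction} gives an admissible bubble $B$ of mean curvature $h\ge h_1$ with $n\kappa(B)/h=\delta$. But~\eqref{eq:gap} gives
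\[
\frac{n\kappa(B)}{h}\ge\Bigl(1-\frac{h_0}{h}\Bigr)^2\ge\Bigl(1-\frac{h_0}{h_1}\Bigr)^2>\delta,
\]
a contradiction. Hence an admissible bubble $B$ of mean curvature $h_1$ exists. Since $\exp_o$ is a diffeomorphism, $\exp_o(\partial B)$ is an embedded sphere. The bound on its principal curvatures follows from~\eqref{eq:gap} and Lemma~\ref{lem:curv}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
We first show that every competitor $\exp_oB$ comes from a convex set $B\subset\fp$. The section $C=B\cap\fa$ is convex and invariant under the Weyl group. Let $K_1\subset K$ be the holonomy group, whose orbits all meet $\fa$, and let $\pi:\fp\to\fa$ be the orthogonal projection. Kostant's theorem~\cite{Kos} states that, for $y\in\fa$, the set $\pi(K_1y)$ is the convex hull of the Weyl orbit of $y$. It follows that
\[
B=K_1C=\bigcap_{k\in K_1}k\,\pi^{-1}(C),
\]
which is convex.

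Smooth the support function of $B$ by a rotation-equivariant convolution and add a small ball~\cite[Section~3.4]{Sch}. After a dilation that restores the volume, this approximates $B$ by admissible bodies. Their radial functions converge uniformly, with uniformly bounded gradients converging almost everywhere, so their areas in $M$ converge as well. Applying Proposition~\ref{prop:flow}, we obtain a minimizing sequence consisting of admissible bubbles. These are competitors, because a closed hypersurface with positive principal curvatures in a Hadamard manifold bounds a convex set~\cite{Alx}.

Along this sequence, Lemma~\ref{lem:size} and~\eqref{eq:Hbounds} bound the inradius from below and the circumradius from above, and keep the mean curvature in a compact subset of $(h_0,\infty)$. By~\eqref{eq:gap} and~\eqref{eq:Hbounds}, the eigenvalues of $A$ stay in a compact subset of $(0,\infty)$. The Schauder estimates give a subsequence converging smoothly to an admissible bubble, which attains the infimum.

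Now let $M$ and $K$ be the products in the statement, and let $\Sigma$ be the minimizing bubble. Let $L=-\Delta_\Sigma-|\mathrm{II}|^2-\operatorname{Ric}(\nu,\nu)$ be its Jacobi operator in $M$. Strict convexity is an open condition, so $\int_\Sigma\phi L\phi\ge0$ for invariant functions $\phi$ of mean zero. Since $L$ commutes with $K$, it remains to show that every eigenfunction $\phi$ with negative eigenvalue is invariant.

Let $s\in K$ be the reflection across $e^\perp$, where $e\in\fp$ is a unit vector tangent to one factor. By~\eqref{eq:roots} and Lemma~\ref{lem:curv}(i), the Killing field of the transvections in the direction $e$ has normal component $\langle e,\nu\rangle$. This Jacobi function is positive on the half $\{\langle e,x\rangle>0\}$ of $\Sigma$, because $B$ is strictly convex and $s$-invariant. Hence $L$ has no negative Dirichlet eigenvalue on this half. The function $\phi-\phi\circ s$ vanishes on its boundary, and so it is zero. These reflections generate $K$, which proves stability.
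\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $B_j$ be admissible bubbles with mean curvatures $h_j\to h_0$ and circumradii $R_j$. By Lemma~\ref{lem:size}, $R_j\to\infty$. Since $K$ acts irreducibly on $\fp$, the John ellipsoid of $B_j$ is a ball. Thus $B_j/R_j$ contains the ball of radius $(n+1)^{-1/2}$ about the origin. Let $B_\infty$ be any subsequential Hausdorff limit of $B_j/R_j$.

By~\eqref{eq:sigma} and~\eqref{eq:Hbounds}, we have $0\le h_0-\sigma(\nu)\le\tr A$ on $\partial B_j$. Lemma~\ref{lem:size} therefore gives
\[
0\le\int_{\partial(B_j/R_j)}\bigl(h_0-\sigma(\nu)\bigr)\le\frac{C_n}{R_j}\longrightarrow0.
\]
Surface area measures converge weakly under Hausdorff convergence, so that of $B_\infty$ is supported on the orbit $K\varrho/h_0$. A convex body with nonempty interior is the intersection of its supporting half-spaces whose normals lie in the support of this measure~\cite[Chapters~2 and~4]{Sch}. By invariance, there is $b>0$ such that
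\[
B_\infty=\Bigl\{y\in\fp:\ \max_{k\in K}\langle ky,\varrho\rangle\le b\Bigr\}.
\]
Since $\varrho$ is regular, \eqref{eq:roots} shows that a maximizing point $ky$ lies in $\fa$. On $\fa$ we have $\langle\cdot,\varrho\rangle\le\sigma$, with equality on the closed positive chamber. Hence the maximum equals $\sigma(y)$, and $B_\infty=\{\sigma\le b\}$. The circumradius of $B_\infty$ is one, which determines $b$. The limit is therefore independent of the subsequence.
\end{proof}

\end{document}
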